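\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E\,}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bI}{\mathbf I}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf A Berry--Esseen Theorem for the Semi-Circular Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bW=(W_{jk})_{j,k=1}^n$ be a real symmetric random matrix with independent centered entries whose variances sum to one in each row, and suppose that
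$$
\E W_{jk}^4\le L\,\E W_{jk}^2 .
$$
We prove that the Kolmogorov distance between the expected spectral distribution of $\bW$ and the semi-circular law is at most $CL$. This order is optimal. The constant does not depend on the dimension or on the laws of the entries. It depends on the matrix of variances only through its spectral gap at $-1$, and this gap is needed only near the origin. The bound gives the rate $n^{-1}$ for Wigner matrices with four moments, the rate $w^{-1}$ for band matrices of any width $w$, and the rate $d^{-1}$ for Erd\H os--R\'enyi graphs of any mean degree $d\le n/2$. The proof rests on a dimension-free local semi-circular law, valid up to the edges and without logarithmic losses.
\end{abstract}

\section{Introduction}

Let $\bW=(W_{jk})_{j,k=1}^n$ be a real symmetric random matrix whose entries $W_{jk}$, $j\le k$, are independent and satisfy
\begin{equation}\label{model}
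\E W_{jk}=0,\qquad S_{jk}:=\E W_{jk}^2,\qquad \sum_{k=1}^nS_{jk}=1\quad\text{for all }j .
\end{equation}
Let $\lambda_1\le\dots\le\lambda_n$ be its eigenvalues. Put $\mathcal F_n(x)=\frac1n\operatorname{card}\{j:\lambda_j\le x\}$ and $F_n=\E\mathcal F_n$, and let $G$ be the distribution function with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. We are interested in the distances
$$
\Delta_n=\sup_x|F_n(x)-G(x)|,\qquad \Delta_n^*=\sup_x|\mathcal F_n(x)-G(x)| .
$$
The size of the individual entries will be measured by a number $L$ such that
\begin{equation}\label{berry}
\E W_{jk}^2\min\{W_{jk}^2,1\}\le L\,S_{jk}\qquad\text{for all }j,k .
\end{equation}
This holds if $\E W_{jk}^4\le L\,\E W_{jk}^2$. Thus $L$ plays the role of the ratio of third to second moments in Berry's form \cite{Berry} of the Berry--Esseen theorem. That theorem bounds the error in the central limit theorem by a constant times this ratio, whatever the number of summands. Our aim is a statement of the same kind for Wigner's law.

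Most earlier work concerns Wigner matrices, $W_{jk}=n^{-1/2}X_{jk}$ with $\E X_{jk}^2=1$. Under a fourth moment condition Bai \cite{Bai} proved $\Delta_n=O(n^{-1/4})$, and G\"otze and Tikhomirov \cite{GT03} proved $\Delta_n=O(n^{-1/2})$. For sub-exponential entries, the rigidity theorem of Erd\H os, Yau and Yin \cite{EYY} gives $\Delta_n^*\le n^{-1+o(1)}$ with high probability. The paper \cite{GT11}, which is our starting point, sharpens this to $n^{-1}\log^bn$. See \cite{CMS} for optimal bounds on the Stieltjes transform, and \cite{BLZ} for the exact size $n^{-1}\log n$ of the random discrepancy in the bulk. The optimal bound $\Delta_n=O(n^{-1})$ was obtained with eight moments in \cite{GT16} and with $4+\delta$ moments in \cite{GNTT}. With exactly four moments, the best bound known to us loses a power of $\log n$ \cite{GNT}.

Less is known for general variances. The local law of Erd\H os, Knowles, Yau and Yin \cite{EKYY} requires all moments and $L\le n^{-\delta}$. Its bound for the counting function loses a factor $n^{\epsilon}$, and it loses a power of $L$ at the edges unless $\bS=(S_{jk})$ has a spectral gap at $+1$, which narrow band matrices do not have. Much finer results exist for particular band models \cite{DPS,YY}, and local laws are available for sparse graphs whose degree grows at least like $\log n$ \cite{HKM,LS}. The dimension-free estimates of \cite{BvH} apply to far more general matrices, but give only a fractional power of $L$ for $\Delta_n$.

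Define
$$
\mathfrak g=\min\{1+\lambda:\ \lambda\text{ is an eigenvalue of }\bS,\ \lambda\ne-1\}.
$$
Our main theorem reads as follows.

\begin{thm}\label{main}
For every $0<\tau\le1$ there is a constant $C$, depending on $\tau$ only, such that \eqref{model} and \eqref{berry} imply
$$
|F_n(x)-G(x)|\le CL\qquad\text{whenever }|x|+\mathfrak g\ge\tau .
$$
In particular, $\Delta_n\le CL$ if $\mathfrak g\ge\tau$.
\end{thm}

No relation between $n$ and $L$ is assumed. For $|x|\ge\tau$, and in particular at the edges, the matrix $\bS$ is arbitrary. We do not know whether the condition on $\mathfrak g$ can be removed near the origin.

\begin{cor}\label{examples}
Let $X_{jk}$ be independent (up to symmetry in {\rm(a)} and {\rm(b)}), with $\E X_{jk}=0$, $\E X_{jk}^2=1$ and $\E X_{jk}^4\le\mu_4$. The following bounds hold with an absolute constant $C$.
\begin{enumerate}
\item[\rm(a)] If $W_{jk}=n^{-1/2}X_{jk}$, then $\Delta_n\le C\mu_4/n$.
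\item[\rm(b)] Let the indices run over a torus $(\mathbb Z/l\mathbb Z)^r$, let $3\le w\le l$ be odd, and let $W_{jk}=w^{-r/2}X_{jk}\I\{|j-k|_\infty<w/2\}$. Then $\Delta_n\le C\mu_4w^{-r}$.
\item[\rm(c)] Let $\mathbf A$ be the adjacency matrix of the Erd\H os--R\'enyi graph with edge probability $p$, and let $d=(n-1)p(1-p)>0$. Then $\Delta_n\le C/d$ for the matrix $d^{-1/2}(\mathbf A+p\bI)$.
\item[\rm(d)] For the square matrix $\mathbf X=(X_{jk})$, the expected spectral distribution of $n^{-1}\mathbf X\mathbf X^T$ is within Kolmogorov distance $C\mu_4/n$ of the Marchenko--Pastur law.
\end{enumerate}
\end{cor}

\begin{rem}\label{sharp}
The order $L$ in Theorem \ref{main} cannot be improved. Moreover, if $\mathfrak g\ge\tau$, then
$\Pr\{\Delta_n^*>CL\}\le CL^{-1}\exp\{-2nL^2\}$.
So for narrow band matrices and sparse graphs the random spectral distribution converges at the same rate.
\end{rem}

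The Corollary and the Remark are proved in Subsection \ref{appex}. The main ingredient of Theorem \ref{main} is a local law. For $z=x+iv$ with $|x|\le2$ and $v>0$, let $\bR=(\bW-z\bI)^{-1}$ and $m_n(z)=\frac1n\Tr\bR$. Let $s=s(z)$ be the Stieltjes transform of $G$, and put
$$
\rho=\min\{1,\sqrt{2-|x|+v}\},\qquad \mathbb D=\{z:\ |x|\le2,\ v>0,\ |z|+\mathfrak g\ge\tau\}.
$$

\begin{thm}\label{local}
Assume \eqref{model} and
\begin{equation}\label{bounded}
|W_{jk}|\le\sqrt L\qquad\text{for all }j,k .
\end{equation}
For every $q\ge1$ there is a constant $C_q$, depending on $q$ and $\tau$ only, such that for all $z\in\mathbb D$ with $v\le1$ and $v\rho\ge C_qL$,
$$
\frac1n\sum_j\E|R_{jj}-s|^q\le C_q\Big(\frac{L\rho}{v}\Big)^{q/2},\qquad
\frac1n\sum_j\E\Big|\sum_kS_{jk}R_{kk}-s\Big|^q\le C_q\Big(\frac Lv\Big)^q .
$$
In particular, $\E|m_n(z)-s(z)|^q\le C_q(L/v)^q$.
\end{thm}

As in \cite{GT11}, the resolvent bounds give information on eigenvectors. Let $\mathbf u_j=(u_{j1},\dots,u_{jn})^T$ be orthonormal eigenvectors belonging to the $\lambda_j$. On average they spread over at least of order $1/L$ coordinates. Block diagonal matrices show that this is optimal.

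\begin{thm}\label{eigenvector}
Assume \eqref{model}, \eqref{bounded} and $\mathfrak g\ge\tau$. Then, for $q\ge1$ and with constants depending on $q$ and $\tau$ only,
$$
\frac1n\E\sum_{j:|\lambda_j|\le2}\ \sum_k|u_{jk}|^{2q}\le C_qL^{q-1},\qquad
\frac1n\E\sum_{j,k}|u_{jk}|^4\le CL .
$$
\end{thm}

Since $n$ may be arbitrarily large for fixed $L$, the local law fails at some sites, and union bounds over $j$ are not available. We therefore work in averaged $\ell^p$ norms. In these norms the stability operator of every symmetric stochastic matrix obeys the same bound at the edge as in the Wigner case (Lemma \ref{stab}). This rests on the sectoriality of symmetric Markov operators on $L^p$, see \cite{Stein,LP}. We then follow the proportion of bad sites through a recursion in $v$. Each step multiplies this proportion by a constant that does not depend on $p$, and for large $p$ the recursion closes.

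Recursions over scales based on the monotonicity of the resolvent appear in \cite{CMS,GNTT}, and moment estimates by integration by parts in \cite{LS,HKR}. Unbounded entries are treated by moment matching \cite{TV}, with a self-consistent interpolation in the spirit of \cite{KY}. Our treatment of the eigenvalue $-1$ of $\bS$ uses an observation of \cite{AEK}.

\section{Distribution functions and Stieltjes transforms}

Throughout, $C$ and $c$ denote positive constants depending at most on $\tau$. Dependence on any further parameter is shown by a subscript. This distinction matters in Section \ref{secld}.

For a distribution function $F$ let $m_F(z)=\int(t-z)^{-1}dF(t)$ and
$$
\Psi_F(z)=\int\Big(\frac12-\frac1\pi\arctan\frac{t-x}{v}\Big)\,d(F-G)(t).
$$
The integrand equals $-\frac1\pi\im\log(t-z)$. Hence
\begin{equation}\label{contour}
\Psi_F(z_1)-\Psi_F(z_2)=\frac1\pi\im\int_{z_2}^{z_1}(m_F(z)-s(z))\,dz .
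\end{equation}
We shall use the following form of Pleijel's inequality \cite{Pleijel}.

\begin{prop}\label{smoothing}
For every $F$ and every $z=x+iv$ with $v>0$,
$$
|F(x)-G(x)-\Psi_F(z)|\le Cv\big(|m_F(z)-s(z)|+\im s(z)\big).
$$
\end{prop}

\begin{proof}
For real $y$ we have
$\big|\I\{y\le0\}-\frac12+\frac1\pi\arctan y+\frac{y}{\pi(1+y^2)}\big|\le \frac C{1+y^2}$.
Put $y=(t-x)/v$, integrate against $dF$ and against $dG$, and subtract.
\end{proof}

The function $s$ satisfies $s^2+zs+1=0$ and $(1+|z|)^{-1}\le|s|<1$. Thus $1+s^2=-zs$, $1-s^2=-s(z+2s)$ and $(z+2s)^2=z^2-4$. For $|x|\le2$ this gives
\begin{equation}\label{sfacts}
\im s\le2\rho,\qquad |1-s^2|\ge c\rho,\qquad |1+s^2|\ge\frac{|z|}{1+|z|}.
\end{equation}
The spectral theorem gives, for any real vector $e$,
\begin{equation}\label{ward}
\|\bR\|\le\frac1v,\qquad \sum_k|R_{jk}|^2=\frac{\im R_{jj}}v,\qquad
\Big|\frac{\partial}{\partial v}e^T\bR e\Big|\le\frac{\im e^T\bR e}{v}.
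\end{equation}
Let $\bR^{(j)}$ be the resolvent of $\bW$ with the $j$-th row and column removed, extended by zeros. Put $\zeta_{ji}=-R_{ji}/R_{jj}$. Then $\zeta_{jj}=-1$, and the Schur complement formulas read
\begin{equation}\label{schur}
\begin{gathered}
R^{(j)}_{ki}=R_{ki}+R_{kj}\zeta_{ji},\qquad
\zeta_{ji}=\sum_kW_{jk}R^{(j)}_{ki}\quad(i\ne j),\\
-\frac1{R_{jj}}=z-W_{jj}+\sum_{k,l}W_{jk}W_{jl}R^{(j)}_{kl}.
\end{gathered}
\end{equation}

Introduce the random vectors
$$
\Lambda_j=R_{jj}-s,\qquad U=\bS\Lambda,\qquad D_j=\sum_k\big(W_{jk}R_{jk}+S_{jk}R_{jj}R_{kk}\big).
$$
Products and functions of vectors are taken coordinatewise. From $(\bW\bR)_{jj}=1+zR_{jj}$ and $z+s=-1/s$ we get
\begin{equation}\label{sce}
(\bI-s^2\bS)\Lambda=s(\Lambda U-D).
\end{equation}
For a random vector $f$ we write
$$
\av f=\frac1n\sum_j\E f_j,\qquad \|f\|_p=\av{|f|^p}^{1/p}.
$$
Finally we set
$$
\eps=\eps(v)=\sqrt{\frac L{v\rho}},\qquad \theta=\frac Lv=\eps^2\rho .
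$$
For fixed $x$ and $K\ge1$,
\begin{equation}\label{scaling}
\rho(v)\le\rho(Kv)\le\sqrt K\rho(v),\qquad \eps^2(Kv)\le\eps^2(v)/K .
\end{equation}

\section{Auxiliary Lemmas}

The first four lemmas below are proved in the Appendix. We combine them in the Key Lemma.

\subsection{Truncation and moment matching}

\begin{lem}\label{trunc}
Assume \eqref{model} and \eqref{berry}, and let $12L\le\delta^2\le1$. Then there are matrices $\bW^0$ and $\bW^1$ which satisfy \eqref{model} with the same $\bS$, whose corresponding entries have equal third moments, and for which
$$
|W^0_{jk}|\le\sqrt{12L},\qquad |W^1_{jk}|\le\delta,\qquad \E(W^1_{jk})^4\le3LS_{jk},\qquad
\sup_x|F_n(x)-F_n^1(x)|\le3L\delta^{-4}.
$$
Here $F_n^t$ denotes the expected spectral distribution function of $\bW^t$.
\end{lem}

In the rest of this Section we assume \eqref{model} and \eqref{bounded}, so that $S_{jk}\le L$, and we let $z\in\mathbb D$.

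\subsection{The stability operator}

Let $\Pi$ be the orthogonal projection onto the kernel of $\bI+\bS$. This kernel is spanned by the sign vectors $\sigma$ of the bipartite connected components of the graph $\{S_{jk}>0\}$. Such a vector equals $\pm1$ on the two sides of its component and vanishes elsewhere. Hence $\Pi$ is a contraction on each $\ell^p$. Also $|\Pi_{jk}|\le L$, because $\Pi=\bS\Pi\bS$.

Each $\sigma$ is orthogonal to the constants, and $\operatorname{diag}\sigma$ anticommutes with $\bW$. Writing $\sigma$ for this diagonal matrix too, we obtain $z\Tr\sigma\bR=\Tr\sigma\bW\bR=0$ and $\bR\sigma+\sigma\bR=-2z\bR\sigma\bR$. Consequently,
\begin{equation}\label{chiral}
\Pi\Lambda=0,\qquad \sum_k\sigma_kR_{jk}^2=-\sigma_jR_{jj}/z .
\end{equation}
Equation \eqref{sce} now yields
\begin{equation}\label{Ueq}
U=s\,\Theta(\Lambda U-D),\qquad \Theta:=\bS(\bI-s^2\bS)^{-1}(\bI-\Pi).
\end{equation}

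\begin{lem}\label{stab}
For $2\le p<\infty$ there is $\Gamma_p\ge1$, depending on $p$ and $\tau$ only, such that
$$
\|\Theta\|_{\ell^p\to\ell^p}\le\frac{\Gamma_p}\rho .
$$
Moreover, $|\Theta_{jk}|\le CL/\rho$ and $\sum_k|\Theta_{jk}|^2\le CL/\rho^2$.
\end{lem}

We fix $\alpha=1/(8\Gamma_2)$ and $v_1=16/\alpha$, and define
$$
Y_j=\frac{|U_j|}\rho,\qquad M_j=\frac{|\Lambda_j|+|U_j|}\rho,\qquad N_j=(1+M_j)^3\,\I\{M_j>\alpha\}.
$$
The vector $N$ records the bad sites. For $v\ge v_1$ we have $M_j\le4/v\le\alpha/4$. For $v\le v_1$ we have $L\le v_1\eps^2\rho^2$. Put
$$
r_{jk}=|R_{jk}|+\sqrt L(1+|R_{kk}|),\qquad \omega_j=\sum_kS_{jk}r_{jk}^2 .
$$
By \eqref{ward}, $\omega_j\le C(\theta\im R_{jj}+L+\theta\sum_kS_{jk}\im R_{kk})$. Therefore
\begin{equation}\label{omega}
\omega_j\le C\eps^2\rho^2(1+M_j)\qquad\text{for }v\le v_1 .
\end{equation}

\subsection{Bounds for $\Lambda_j$ and $D_j$}

\begin{lem}\label{diag}
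Let $v\le v_1$ and $\eps\le1$. Put $Z_j=-R_{jj}^{-1}-z-s-U_j$. Then
$$
\Lambda_j=sR_{jj}(U_j+Z_j),\qquad |Z_j|=\xi_j\,\eps\rho\sqrt{1+Y_j},
$$
where $\E\xi_j^p\le C_p$ for all $j$ and all $p\ge1$.
\end{lem}

Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_j=\chi_0(|\Lambda_j|)$.

\begin{lem}\label{stein}
Let $v\le v_1$ and $\eps\le c$. On an extended probability space there is a random vector $b$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $\E\chi_jD_j=\E b_j$ and $|b_j|\le C\eps^2\rho^2(1+M_j)$.
\item[\rm(b)] On the event $\{M_j\le\frac12\}$,
$$
\Big|b_j+\sum_kS_{jk}R_{jk}^2\Big|\le C\eps^3\rho^2+C\sqrt L\,\eps\rho\Big(1+\sum_kS_{jk}|\Lambda_k|^2\Big).
$$
\item[\rm(c)] Let $f:\mathbb C\to\mathbb C$ be Lipschitz, and let $\ell_i$ be its Lipschitz constant on the disc $\{|w-U_i|\le4\theta\}$. Then
$$
\big|\av{f(U)\,\Theta(\chi D-b)}\big|\le C\eps^4\rho^2\big(\|\ell\|_1+\|\ell\|_2\|N\|_2\big).
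$$
\end{enumerate}
\end{lem}

\subsection{The Key Lemma}

\begin{lem}\label{key}
Let $p\ge4$, $v\le v_1$ and $\eps\le c_p$. Then
$$
\av{\min\{Y,1\}^p}+\av{\I\{M>\alpha/4\}}\le C_p\eps^{2p}+C\|N\|_2^2 ,
$$
where the last constant does not depend on $p$.
\end{lem}

\begin{proof}
Let $a=\min\{1/(32\Gamma_p),\alpha/40\}$ and $p'=p/(p-1)$. Define
$$
f(w)=\frac{\bar w}{\rho^2}\min\Big\{\frac{|w|}{a\rho},1\Big\}^{p-2},\qquad
\phi=\rho|f(U)|,\qquad
\Phi=\av{Uf(U)}=\av{Y^2\min\{Y/a,1\}^{p-2}}.
$$
Considering the cases $Y_j\le a$ and $Y_j>a$ separately, we find
\begin{equation}\label{norms}
\begin{aligned}
\|\phi\|_2&\le\Phi^{1/2},&\|\phi\|_{p'}&\le a^{1-2/p'}\Phi^{1/p'},\\
\|Y\I\{Y>a\}\|_2&\le\Phi^{1/2},\qquad&\|Y\I\{Y\le a\}\|_p&\le a^{1-2/p}\Phi^{1/p}.
\end{aligned}
\end{equation}
Put $g=\Lambda U-(1-\chi)D-b$. By \eqref{Ueq},
\begin{equation}\label{split}
\Phi\le|\av{f(U)\Theta g}|+|\av{f(U)\Theta(\chi D-b)}| .
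\end{equation}

We first bound $g$ pointwise. If $\chi_j\ne1$, then $|\Lambda_j|>1$. In this case $v<2$ and $M_j>1$, and \eqref{sce} gives $|D_j|\le C\rho^2M_j^2\le C\rho^2N_j$. The quantity $\rho^{-2}|\Lambda_jU_j|$ is at most $N_j$ if $M_j>\alpha$, and at most $\alpha Y_j$ if $M_j\le\alpha$. If $M_j\le\alpha$ and $Y_j\le a$, Lemma \ref{diag} bounds it by
$$
2Y_j(Y_j+2\eps\xi_j)\le4aY_j+2\eps^2\xi_j^2 .
$$
Together with Lemma \ref{stein}(a), this shows that $g=\rho^2(g'+g'')$, where
$$
|g'|\le4aY\I\{Y\le a\}+C\eps^2(1+\xi^2),\qquad |g''|\le\alpha Y\I\{Y>a\}+CN .
$$
Apply Lemma \ref{stab} in $\ell^p$ to $g'$ and in $\ell^2$ to $g''$. The two powers of $a$ in \eqref{norms} cancel, and we obtain
$$
|\av{f(U)\Theta g}|\le\Gamma_p\|g'\|_p\|\phi\|_{p'}+\Gamma_2\|g''\|_2\|\phi\|_2
\le\tfrac14\Phi+C_p\eps^2\Phi^{1-1/p}+C\|N\|_2\Phi^{1/2}.
$$

For the second term in \eqref{split}, note that $\rho^2\ell_i\le C_p\min\{Y_i+\eps^2,1\}^{p-2}$. Put $\Phi_1=\Phi+\eps^{2p}$. Since $2(p-2)\ge p$, we have $\rho^2\|\ell\|_1\le C_p\Phi_1^{1-2/p}$ and $\rho^2\|\ell\|_2\le C_p\Phi_1^{1/2}$. Lemma \ref{stein}(c) now gives
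$$
\Phi\le\tfrac14\Phi+C_p\eps^2\Phi_1^{1-1/p}+C_p\eps^4\Phi_1^{1-2/p}+(C+C_p\eps^4)\|N\|_2\Phi_1^{1/2}.
$$
For $\eps\le c_p$, Young's inequality yields $\Phi\le C_p\eps^{2p}+C\|N\|_2^2$.

Clearly $\av{\min\{Y,1\}^p}\le\Phi$. Suppose that $Y_j\le\alpha/40$ and $\eps\xi_j\le\alpha/40$. Then $|U_j+Z_j|\le3\alpha\rho/40\le\frac12$. The identity $\Lambda_j=s(s+\Lambda_j)(U_j+Z_j)$ gives $|\Lambda_j|\le2|U_j+Z_j|$, so that $M_j\le\alpha/4$. Hence
$$
\av{\I\{M>\alpha/4\}}\le(40/\alpha)^2\Phi+C_p\eps^{2p}.\qedhere
$$
\end{proof}

\section{Large deviations}\label{secld}

In this Section $x$ is fixed, and all quantities are regarded as functions of $v$. Note that $z$ stays in $\mathbb D$ when $v$ increases.

\subsection{Bounded entries}

\begin{prop}\label{moments}
Assume \eqref{model} and \eqref{bounded}. Let $q\ge1$, $z\in\mathbb D$, $v\le v_1$ and $\eps\le c_q$. Then
$$
\av{(1+M)^q\,\I\{M>\alpha\}}\le C_q\eps^{2q},\qquad \|U\|_q\le C_q\eps^2\rho,\qquad \|\Lambda\|_q\le C_q\eps\rho .
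$$
\end{prop}

The last two bounds are the statement of Theorem \ref{local}, since $m_n-s=\frac1n\sum_jU_j$.

\begin{proof}
By \eqref{sfacts} and \eqref{ward}, the function $t=|\Lambda_j|+|U_j|$ satisfies $|\partial_vt|\le(t+8\rho)/v$. Gronwall's inequality and \eqref{scaling} give
$$
M_j(v)\le\sqrt K\big(KM_j(Kv)+8(K-1)\big),\qquad K\ge1 .
$$
Thus $M_j(Kv)\le\alpha/4$ implies $1+M_j(v)\le10K^{3/2}$. For $K=K_0:=1+\alpha/32$ it even implies $M_j(v)\le\alpha$.

Let $\mathfrak p(v)=\av{\I\{M(v)>\alpha/4\}}$. If $M_j(v)>\alpha$, there is a largest integer $l\ge1$ with $M_j(K_0^lv)>\alpha/4$. Hence
\begin{equation}\label{tail}
\av{(1+M)^q\,\I\{M>\alpha\}}\le\sum_{l\ge1}\big(10K_0^{3(l+1)/2}\big)^q\,\mathfrak p(K_0^lv).
\end{equation}

Take $p\ge\max\{2q,10\}$, and assume $\eps(v)\le c_p$. Let $B=\sup_{v'\ge v}\mathfrak p(v')\eps(v')^{-2p}$. This is finite, since $\mathfrak p$ vanishes on $[v_1,\infty)$. At each $v'\in[v,v_1]$ apply the Key Lemma, and then \eqref{tail} with exponent $6$ and \eqref{scaling}. We get
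$$
B\le C_p+CB\sum_{l\ge1}K_0^{(9-p)l}.
$$
Neither $C$ nor $K_0$ depends on $p$. So we may fix $p$, depending on $q$ and $\tau$ only, such that the last term is at most $B/2$. Then $B\le 2C_p$.

Now \eqref{tail} shows that $\av{(1+M)^q\I\{M>\alpha\}}$ and $\|N\|_2^2$ are at most $C_p\eps^{2p}$. This proves the first claim. The Key Lemma then gives $\|\min\{Y,1\}\|_p\le C_p\eps^2$, and the second claim follows. For the third, use $|\Lambda_j|\le2\rho(Y_j+2\eps\xi_j)$ on $\{M_j\le\alpha\}$ and the first claim on the complement.
\end{proof}

For random variables $f_{jk}$ indexed by pairs put
$$
\nu(f_{jk})=\frac1n\sum_{j,k}(L+\delta_{jk})\,\E f_{jk},
$$
where $\delta_{jk}$ is Kronecker's symbol. Events are identified with their indicators.

\begin{lem}\label{offdiag}
Assume \eqref{model} and \eqref{bounded}. For every integer $A\ge1$ and all $z\in\mathbb D$ with $\eps\le c_A$,
$$
\nu(|R_{jk}|>4)\le C_A\eps^{2A}.
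$$
\end{lem}

\begin{proof}
We may assume $v\le1$. By \eqref{ward}, the diagonal pairs and the pairs $(j,i)$ with $\max\{|R_{jj}|,|R_{ii}|\}>2$ contribute at most $\frac Cn\sum_j\E|R_{jj}|\I\{|R_{jj}|>2\}$. By Proposition \ref{moments} this is at most $C_A\eps^{2A}$.

For the remaining pairs, $|R_{ji}|>4$ implies $|\zeta_{ji}|>2$. By \eqref{ward} and \eqref{schur},
$$
0<\Sigma:=L\sum_k|R^{(j)}_{ki}|^2\le2\theta\big(\im R_{ii}+|\zeta_{ji}|^2\im R_{jj}\big)\le5\theta|\zeta_{ji}|^2 .
$$
The indicator of this event is therefore at most $(5\theta/\Sigma)^A|\zeta_{ji}|^{2A+2}$. Let $\mathbf E_j$ be the expectation over the $j$-th row. Rosenthal's inequality and \eqref{bounded} give $\mathbf E_j|\zeta_{ji}|^{2A+2}\le C_A\Sigma^A\mathbf E_j|\zeta_{ji}|^2$. Moreover,
\begin{equation}\label{zeta}
\sum_i|\zeta_{ji}|^2=\frac1v\im\Big(-\frac1{R_{jj}}\Big)\le\frac{3\rho+|U_j|+|Z_j|}{v}.
\end{equation}
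So these pairs contribute at most $C_A\theta^{A+1}\le C_A\eps^{2A}$.
\end{proof}

\subsection{Comparison with unbounded entries}

\begin{prop}\label{comparison}
There is an absolute constant $0<\delta\le\frac1{40}$ with the following property. Let $\bW^0$ and $\bW^1$ satisfy \eqref{model} with the same $\bS$ and the same third moments. Assume that
$$
|W^0_{jk}|\le\sqrt L\le\delta,\qquad |W^1_{jk}|\le\delta,\qquad \E(W^1_{jk})^4\le LS_{jk}.
$$
Then, for $z\in\mathbb D$ with $v\le1$ and $\eps\le c$,
$$
|\Psi_{F_n^1}(z)-\Psi_{F_n^0}(z)|+v\,|m_{F_n^1}(z)-m_{F_n^0}(z)|\le CL .
$$
\end{prop}

\begin{proof}
Let $A\ge23$ be an integer to be chosen. In $\bW^t$ each entry is taken, independently, from $\bW^1$ with probability $t$ and from $\bW^0$ otherwise. We write $\nu_t$ for the corresponding $\nu$. Let $\bV^{ab}$ be the matrix with ones at $(a,b)$ and $(b,a)$ and zeros elsewhere. Since three moments match, Taylor's formula gives, for smooth $f$,
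\begin{equation}\label{lindeberg}
\Big|\frac d{dt}\E f(\bW^t)\Big|\le L\sum_{a,b}S_{ab}\,\E\sup_{|y|\le2\delta}\big|\partial_y^4f(\bW^t+y\bV^{ab})\big| .
\end{equation}
Let $\bR$ and $\widehat\bR$ be the resolvents of $\bW^t$ and $\bW^t+y\bV^{ab}$. In Steps 1 and 2 the constants $C$ are absolute.

{\it Step 1: control from larger scales.}
Let $h_{jk}$ be the smallest $K\in\{2,4,8,\dots\}$ such that $|R_{jk}(x+iK'v)|\le5$ for all dyadic $K'\ge K$. Put
$$
\mathfrak q(v)=\sup_t\nu_t(|R_{jk}|>5),\qquad \mathfrak t=\sum_{K=4,8,\dots}K^{22}\,\mathfrak q(Kv/2).
$$
Then $\nu_t(h_{jk}^{22}\I\{h_{jk}>2\})\le\mathfrak t$.

Let $K=\max\{h_{aa},h_{bb},h_{ab}\}$. At the point $x+iKv$, the block of $\bR$ with indices in $\{a,b\}$ has norm at most $10$. Since $|y|\le\frac1{20}$, the same block of $\widehat\bR$ has norm at most $20$. By \eqref{ward}, $|e^T\widehat\bR(x+iv)e|\le K|e^T\widehat\bR(x+iKv)e|$ for real $e$. Polarization gives, at the point $z$ and for all $|y|\le2\delta$,
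\begin{equation}\label{block}
\max\{|\widehat R_{aa}|,|\widehat R_{bb}|,|\widehat R_{ab}|\}\le20\max\{h_{aa},h_{bb},h_{ab}\}.
\end{equation}

{\it Step 2: a recursion for the tails.}
For $0\le r\le A$ let $\mathfrak q_r=\sup_t\nu_t(|R_{ij}|>4+r/A)$. For $r<A$ choose a smooth function $\varphi:\mathbb C\to[0,1]$ which vanishes for $|w|\le4+(r+\frac12)/A$, equals $1$ for $|w|\ge4+(r+1)/A$, and has derivatives of order $l\le4$ bounded by $CA^l$. We apply \eqref{lindeberg} to $\nu_t(\varphi(R_{ij}))$.

Given $i,j,a,b$, let $H$ be the maximum of $h_{kl}$ over $k,l\in\{i,j,a,b\}$, and let $\Xi_i=|R_{ia}|+|R_{ib}|$. By \eqref{block} and the resolvent identity,
$$
\Xi_i\le CH,\qquad |\widehat R_{ia}|+|\widehat R_{ib}|\le CH\Xi_i,\qquad |\widehat R_{ij}-R_{ij}|\le C\delta H\Xi_i\Xi_j ,
$$
and $|\partial_y^l\widehat R_{ij}|\le CH^{l+1}\Xi_i\Xi_j$ for $1\le l\le4$. Therefore
\begin{equation}\label{fourth}
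|\partial_y^4\varphi(\widehat R_{ij})|\le CA^4H^{14}\,\Xi_i\Xi_j\,\I\{|\widehat R_{ij}|\ge4+(r+\tfrac12)/A\}.
\end{equation}

Consider first the terms with $H=2$. For these $|\widehat R_{ij}-R_{ij}|\le C\delta$. We take $\delta$ to be a small absolute multiple of $1/A$, so that the indicator in \eqref{fourth} forces $|R_{ij}|>4+r/A$. Also $|R_{ii}|,|R_{jj}|\le C$, whence $L\sum_{a,b}S_{ab}\Xi_i\Xi_j\le C\theta$ by \eqref{ward}. These terms contribute at most $CA^4\theta\mathfrak q_r$.

Now consider the terms with $H=K\ge4$. We use
$\I\{|\widehat R_{ij}|\ge1\}\le2|R_{ij}|^2+CK^2\Xi_i^2\Xi_j^2$. It follows that the expression \eqref{fourth}, multiplied by the weight $(L+\delta_{ij})LS_{ab}$, is at most
\begin{equation}\label{trees}
CA^4K^{18}S_{ab}\Big[(\delta_{ij}+L|R_{ij}|^2)(L\Xi_i^2+L\Xi_j^2)+L\Xi_i^2\cdot L\Xi_j^2\Big].
\end{equation}
Introduce the symmetric kernel
$$
P_{kl}=(\delta_{kl}+S_{kl}+L|R_{kl}|^2)\,\I\{h_{kk},h_{ll},h_{kl}\le K\}.
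$$
Then \eqref{trees} is at most $CA^4K^{18}$ times a sum, over the spanning trees on the four labels $i,j,a,b$, of the product of $P$ along the three edges. By \eqref{ward} and \eqref{block}, the row sums of $P$ are at most $CK$, and $P_{kl}\le\delta_{kl}+CK^2L$. Hence $(P^m)_{kl}\le CK^{m+1}(L+\delta_{kl})$ for $m\le3$.

Keep fixed the one or two labels $k,l$ for which $h_{kl}=K$, and sum over the others. For each tree the result is at most $CK^4(L+\delta_{kl})$. So all terms with $H\ge4$ together contribute at most
$$
CA^4\sum_{K\ge4}K^{22}\nu_t(h_{kl}=K)\le CA^4\mathfrak t .
$$
Integrating in $t$ and using Lemma \ref{offdiag} at $t=0$, we arrive at
\begin{equation}\label{qrec}
\mathfrak q_{r+1}\le C_A\eps^{2A}+CA^4(\theta\mathfrak q_r+\mathfrak t).
\end{equation}

By \eqref{ward} and \eqref{block}, $\mathfrak q_0\le1+\sup_t\frac\theta n\sum_j\E|R_{jj}|\le C(1+\mathfrak t)$. Assume $\eps\le c_A$, so that $CA^4\theta\le\frac12$. Since $\theta\le\eps^2$, iterating \eqref{qrec} $A$ times gives
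$$
\mathfrak q(v)=\mathfrak q_A\le C_A\eps^{2A}+CA^4\mathfrak t .
$$
The same inequality holds at every $v'\ge v$.

Let $B=\sup_{v'\ge v}\mathfrak q(v')\eps(v')^{-2A}$, which is finite because $\mathfrak q$ vanishes on $[1,\infty)$. By \eqref{scaling}, $\mathfrak t\le C2^{-A}B\eps^{2A}$. Thus $B\le C_A+CA^42^{-A}B$. We now fix $A$, and with it $\delta$, so that $CA^42^{-A}\le\frac12$. Then $B$ and $\mathfrak t$ are bounded in terms of $\tau$ only.

{\it Step 3: conclusion.}
We apply \eqref{lindeberg} to $\frac1n\Tr\log(\bW^t-z\bI)$ and to $\frac vn\Tr\bR$. Their fourth derivatives in $y$ are
$$
-\frac6n\Tr(\widehat\bR\bV^{ab})^4\qquad\text{and}\qquad \frac{24v}n\Tr\widehat\bR^2\bV^{ab}(\widehat\bR\bV^{ab})^3 .
$$
Note that $v|(\widehat\bR^2)_{kl}|\le(\im\widehat R_{kk}\im\widehat R_{ll})^{1/2}$. By \eqref{block}, both derivatives are at most $\frac Cn(h_{aa}^4+h_{bb}^4+h_{ab}^4)$ in modulus. The right hand side of \eqref{lindeberg} is therefore at most $CL(1+\mathfrak t)\le CL$.
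\end{proof}

\section{The expected Stieltjes transform}

Integrating the bound $|\E m_n-s|\le CL/v$ in $v$ would cost a logarithm. To avoid this we identify the leading term, whose primitive has a bounded imaginary part. For generalized Wigner matrices this term is known, see \cite{LX}.

\begin{prop}\label{expansion}
Assume \eqref{model} and \eqref{bounded}. For $z\in\mathbb D$ with $v\le1$ and $\eps\le c$,
$$
\Big|\E m_n(z)-s(z)+\frac d{dz}\,\frac1{2n}\Tr\log(\bI-s^2\bS)\Big|\le CL\Big(\frac\eps v+\frac1{v^{3/4}}\Big).
$$
\end{prop}

\begin{proof}
Averaging \eqref{sce} gives $(1-s^2)(\E m_n-s)=s\av{\Lambda U}-s\av D$. By Proposition \ref{moments}, $|\av{\Lambda U}|\le C\eps^3\rho^2$.

By Lemma \ref{stein}(a), $\av D=\av b+\av{(1-\chi)D}$. On the event $\{M_j>\frac12\}$, each of $|b_j|$, $\sum_kS_{jk}|R_{jk}|^2$ and $(1-\chi_j)|D_j|$ is at most $C\rho^2N_j$, and $\av N\le C\eps^6$. On the complement $\chi_j=1$ and Lemma \ref{stein}(b) applies. With $T_{jk}=\E R_{jk}^2$ we obtain
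\begin{equation}\label{avg}
(1-s^2)(\E m_n-s)=\frac sn\Tr\bS\bT+O(\eps^3\rho^2+\sqrt L\,\eps\rho).
\end{equation}

By \eqref{schur}, $R_{ji}^2=R_{jj}^2\zeta_{ji}^2$ and $\mathbf E_j\zeta_{ji}^2=\delta_{ji}+\sum_kS_{jk}(R^{(j)}_{ki})^2$. Hence $(\bI-s^2\bS)\bT=s^2\bI+\mathcal E$, where
$$
\mathcal E_{ji}=\E(R_{jj}^2-s^2)\zeta_{ji}^2+s^2\sum_kS_{jk}\,\E\big(2R_{ki}R_{kj}\zeta_{ji}+R_{kj}^2\zeta_{ji}^2\big).
$$
Let $\kappa_j=\sum_i|\zeta_{ji}|^2$. By \eqref{zeta}, $\|\kappa\|_2\le C\rho/v$. The Cauchy--Schwarz inequality and \eqref{ward} give
$$
\sum_i|\mathcal E_{ji}|\le\E\Big[\big(2|\Lambda_j|+|\Lambda_j|^2+\omega_j\big)\kappa_j+2\Big(\omega_j\kappa_j\frac{2\rho+|U_j|}v\Big)^{1/2}\Big].
$$
By \eqref{omega}, Proposition \ref{moments} and H\"older's inequality, $\frac1n\sum_{j,i}|\mathcal E_{ji}|\le C\eps\rho^2/v$. Now $\bS(\bI-\Pi)\bT=s^2\Theta+\Theta\mathcal E$ and $|\Theta_{ij}|\le CL/\rho$. Consequently,
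$$
\frac1n\Tr\bS(\bI-\Pi)\bT=\frac{s^2}n\Tr\Theta+O(\eps^3\rho^2).
$$
On the other hand, \eqref{chiral} and $\Pi_{jj}\le L$ give
$$
\frac1n\Tr\bS\Pi\bT=\frac1{nz}\sum_j\Pi_{jj}\,\E R_{jj}=-\frac{s^2}{1+s^2}\,\frac{\Tr\Pi}n+O(\theta\|\Lambda\|_1),
$$
and $\theta\|\Lambda\|_1\le C\eps^3\rho^2$. Adding the last two displays,
$$
\frac1n\Tr\bS\bT=\frac{s^2}n\Tr\bS(\bI-s^2\bS)^{-1}+O(\eps^3\rho^2).
$$
Insert this into \eqref{avg}, divide by $1-s^2$, and use $s'=s^2/(1-s^2)$. By \eqref{sfacts} and $\rho\ge\sqrt v$, the error is at most $C(\eps^3\rho+\sqrt L\,\eps)\le CL(\eps/v+v^{-3/4})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $L\le c$. Since $F_n$ is monotone, it suffices to consider $|x|\le2$. Take $\delta$ from Proposition \ref{comparison}, construct $\bW^0$ and $\bW^1$ by Lemma \ref{trunc}, and replace $L$ by $12L$. It remains to prove $|F_n^1(x)-G(x)|\le CL$.

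Fix $\eps_0>0$, depending on $\tau$ only, such that Propositions \ref{moments} (with $q=1$), \ref{comparison} and \ref{expansion} apply for $\eps\le\eps_0$. Given $x$ with $|x|+\mathfrak g\ge\tau$, define $v_0\le1$ by $\eps(v_0)=\eps_0$, and put $z_0=x+iv_0$. By \eqref{sfacts} and Proposition \ref{moments},
\begin{equation}\label{atz0}
v_0\im s(z_0)\le CL,\qquad v_0|m_{F_n^0}(z_0)-s(z_0)|\le CL .
\end{equation}

Apply \eqref{contour} to $F_n^0$ along the path from $i$ to $x+i$ and then down to $z_0$. This path lies in $\mathbb D$, and $\eps\le\eps_0$ on it. The error term in Proposition \ref{expansion} has integral $O(L)$, because $\eps(v)\le\eps_0\sqrt{v_0/v}$ on the vertical part. For the main term we use $|\im(\log(1-w)+w)|\le C|w|^2$ for $|w|<1$, which gives
$$
\frac1n\big|\im\Tr\log(\bI-s^2\bS)\big|\le\frac1n\Tr\bS+\frac Cn\Tr\bS^2\le CL .
$$
Thus $|\Psi_{F_n^0}(z_0)-\Psi_{F_n^0}(i)|\le CL$. By Proposition \ref{smoothing} and \eqref{atz0},
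$$
|F_n^0(x)-G(x)-\Psi_{F_n^0}(i)|\le CL .
$$
The difference $F_n^0-G$ is nonnegative at $x=-2$ and nonpositive at $x=2$. Hence $|\Psi_{F_n^0}(i)|\le CL$, and so $|\Psi_{F_n^0}(z_0)|\le CL$.

Proposition \ref{comparison} transfers this bound and the second bound in \eqref{atz0} to $F_n^1$. A last application of Proposition \ref{smoothing} gives $|F_n^1(x)-G(x)|\le CL$.\qed

\section{Proof of Theorem \ref{eigenvector}}

We may assume $L\le c_q$. For $|x|\le2$ choose $v\le1$ with $v\rho=C_qL$, where $C_q\ge1$ is the constant of Theorem \ref{local}. Then $v\ge L$, and the spectral decomposition gives
$$
\sum_{j:|\lambda_j-x|\le L}|u_{jk}|^{2q}\le\Big(\sum_{j:|\lambda_j-x|\le v}|u_{jk}|^2\Big)^q\le\big(2v\im R_{kk}(x+iv)\big)^q .
$$
By Theorem \ref{local} and \eqref{sfacts}, the expectation of the right hand side, averaged over $k$, is at most $C_qL^q$. The interval $[-2,2]$ is covered by $C/L$ intervals of length $2L$. This proves the first inequality.

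For the second inequality take $q=2$. By Theorem \ref{main}, the expected number of eigenvalues outside $[-2,2]$ is at most $CLn$, and each of them contributes at most $1$.\qed

\section{Appendix}

\subsection{Proof of Corollary \ref{examples} and Remark \ref{sharp}}\label{appex}

We use the rank inequality \cite[Theorem A.43]{BS}: a perturbation of rank $r$ changes $\mathcal F_n$ by at most $r/n$.

In (a), $L=\mu_4/n$ and $\mathfrak g\ge1$. In (b), $L=\mu_4w^{-r}$. The eigenvalues of $\bS$ are products of values of $\sin(wt)/(w\sin t)\in[-\frac12,1]$, so $\mathfrak g\ge\frac12$. In (c), the matrix $d^{-1/2}(\mathbf A-\E\mathbf A)$ satisfies \eqref{model} and \eqref{berry} with $L=1/d$ and $\mathfrak g\ge\frac12$. It differs from $d^{-1/2}(\mathbf A+p\bI)$ by a matrix of rank one, and $1/n\le1/d$. For (d), apply the theorem to $n^{-1/2}\bigl(\begin{smallmatrix}0&\mathbf X\\ \mathbf X^T&0\end{smallmatrix}\bigr)$, for which $\mathfrak g\ge1$.

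To see that the order is optimal, put independent weights $\pm d^{-1/2}$ on the edges of a $d$-regular Ramanujan graph of large girth, $d\ge6$ \cite{LPS}. Then $L=1/d$ and $\mathfrak g\ge\frac14$. As the girth tends to infinity, $F_n$ converges to the Kesten--McKay law. This law is supported in $[-2,2]$ and has fourth moment $2-1/d$, while that of $G$ is $2$. Integration by parts gives $\liminf\Delta_n\ge L/32$.

Finally, by interlacing, changing one row and column of $\bW$ changes $\mathcal F_n(x)$ by at most $1/n$. McDiarmid's inequality gives $\Pr\{|\mathcal F_n(x)-F_n(x)|>L\}\le2e^{-2nL^2}$. For $L\le1$, apply this at $O(1/L)$ quantiles of $G$ and use monotonicity.\qed

\subsection{Proof of Lemma \ref{trunc}}

We drop the indices $j,k$ and assume $S>0$. By \eqref{berry}, $\E W^2\I\{|W|>t\}\le LS/t^2$ for $t\le1$. Taking $t^2=2L$ gives $S\le4L\le\delta^2/3$. Let
$$
a=\E W\I\{|W|\le\delta\},\qquad b=\E W^2\I\{|W|>\delta\},\qquad \gamma=\frac b{\delta^2-S+b}.
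$$
Then $b\le LS/\delta^2$, $|a|\le b/\delta$, $\gamma\le2LS/\delta^4$ and $(1-\gamma)|a|\le\delta\gamma$. So there are $\gamma_\pm\ge0$ with $\gamma_++\gamma_-=\gamma$ and $(1-\gamma)a+\delta(\gamma_+-\gamma_-)=0$.

Using independent randomness, let $W^1$ equal $\pm\delta$ with probability $\gamma_\pm$, and $W\I\{|W|\le\delta\}$ otherwise. Then $\E W^1=0$, $\E(W^1)^2=S$, $\E(W^1)^4\le3LS$ and $\Pr\{W^1\ne W\}\le3LS/\delta^4$. The rank of a matrix is at most the number of its nonzero entries, so the rank inequality gives the bound for $F_n-F_n^1$.

Let $\beta=\E(W^1)^3/S$. By the Cauchy--Schwarz inequality, $|\beta|\le\sqrt{3L}$ and $S\le3L$. Let $W^0$ be the centered variable whose values are the two roots of $y^2=\beta y+S$. Its second and third moments are $S$ and $\beta S$, and $|W^0|\le|\beta|+\sqrt S\le\sqrt{12L}$.\qed

\subsection{Proof of Lemma \ref{stab}}

Let $\mathbf K=(\bI-s^2\bS)^{-1}(\bI-\Pi)$. Let $\gamma$ be the minimum of $|1-s^2\lambda|$ over the eigenvalues $\lambda\ne-1$ of $\bS$. We always have $|1-s^2\lambda|\ge1-|\lambda|$. For $\lambda\ge0$ this implies $|1-s^2\lambda|\ge\frac12|1-s^2|$. For $\lambda<0$ it implies $|1-s^2\lambda|\ge\max\{\mathfrak g,\frac12|1+s^2|\}\ge c$, by \eqref{sfacts} and the definition of $\mathbb D$. Hence $\gamma\ge c|1-s^2|\ge c\rho$, and $\|\mathbf K\|_{\ell^2\to\ell^2}\le C/\rho$.

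The columns of $\bS$ have Euclidean norm at most $\sqrt L$. The bounds for the entries and the rows of $\Theta$ therefore follow from
$$
\Theta=\mathbf K\bS=\bS+\Pi+s^2\bS\mathbf K\bS .
$$

Since $\bS$ is a contraction on $\ell^p$, it remains to bound $\mathbf K$ on $\ell^p$. Suppose first that $|1-s^2|\ge1/(4p)$, so that $\gamma\ge c_p$. As in \cite{EKYY}, write $\mathbf K=\frac12\sum_{l\ge0}\mathbf B^l(\bI-\Pi)$ with $\mathbf B=\frac12(\bI+s^2\bS)$. The $l$-th summand has norm at most $2$ on $\ell^\infty$. By the parallelogram law it has norm at most $(1-\gamma^2/4)^{l/2}$ on $\ell^2$. The Riesz--Thorin theorem gives $\|\mathbf K\|_{\ell^p\to\ell^p}\le C_p$.

Now let $|1-s^2|<1/(4p)$. For $a\in\mathbb C$ put $a^\sharp=\bar a|a|^{p-2}$. The map $a\mapsto a|a|^{p-2}$ is the gradient of $|a|^p/p$, whose Hessian has eigenvalues $|a|^{p-2}$ and $(p-1)|a|^{p-2}$. Integrating along a segment gives
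$$
|(a-b)(a^\sharp-b^\sharp)|\le p\re\big[(a-b)(a^\sharp-b^\sharp)\big].
$$
Let $\|f\|_{\ell^p}=1$. By the symmetry of $\bS$,
$$
\beta:=\sum_jf_j^\sharp((\bI-\bS)f)_j=\frac12\sum_{j,k}S_{jk}(f_j-f_k)(f_j^\sharp-f_k^\sharp),
$$
so $\re\beta\ge|\beta|/p$.

Put $w=s^{-2}-1$. Then $|w|\le1/(2p)$, and $\re w\ge-|w|^2/2$ because $|1+w|\ge1$. If $|\beta|\le|w|/2$, then $|w+\beta|\ge|w|/2$. Otherwise $\re(w+\beta)\ge|w|/(4p)$. By H\"older's inequality,
$$
\|(\bI-s^2\bS)f\|_{\ell^p}\ge|s|^2|w+\beta|\ge\frac{|1-s^2|}{4p}\ge\frac{c\rho}p .
$$
Hence $\|\mathbf K\|_{\ell^p\to\ell^p}\le Cp/\rho$.\qed

\subsection{Proof of Lemma \ref{diag}}

The first identity follows from $s^{-1}-R_{jj}^{-1}=U_j+Z_j$. Let $w=(W_{jk})_k$. By \eqref{schur},
$$
Z_j=-W_{jj}+\big(w^T\bR^{(j)}w-\mathbf E_jw^T\bR^{(j)}w\big)-\sum_kS_{jk}R_{jk}^2/R_{jj}.
$$
The first term is at most $\sqrt L\le C\eps\rho$ in modulus. By \eqref{ward}, the last is at most $\theta\le\eps\rho$. It follows as well that
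$$
a:=\sum_kS_{jk}\im R^{(j)}_{kk}\le\rho(3+Y_j).
$$

For the middle term we condition on $\bR^{(j)}$. We use Rosenthal's inequality for independent centered vectors in a Hilbert space (see \cite[Theorem 6.20]{LT}):
$$
\Big\|\sum\eta_k\Big\|_{L^p}\le C_p\Big(\sum\E|\eta_k|^2\Big)^{1/2}+C_p\max_k\|\eta_k\|_{L^\infty}.
$$
By \eqref{ward} and \eqref{bounded}, it bounds the $L^p$ norms of both $\sum_k(w_k^2-S_{jk})R^{(j)}_{kk}$ and $\sqrt L\,|\bR^{(j)}w|$ by $C_p(\sqrt{\theta a}+\theta)$.

Let $w'$ be an independent copy of $w$. By decoupling \cite[Section 6.1]{Ver}, the $L^p$ norm of the off-diagonal part of the quadratic form is at most $C\|w'^T\bR^{(j)}w\|_{L^p}$. By Hoeffding's inequality in $w'$, this is at most $C_p\sqrt L\,\||\bR^{(j)}w|\|_{L^p}$.

So the middle term, divided by $\sqrt{\theta a}+\theta$, has bounded moments. Finally, $\sqrt{\theta a}+\theta\le C\eps\rho\sqrt{1+Y_j}$.\qed

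\subsection{Proof of Lemma \ref{stein}}

For $S_{jk}>0$ let $W^*_{jk}$ be independent of $\bW$, with the zero-bias density $S_{jk}^{-1}\E W_{jk}\I\{W_{jk}>w\}$ of \cite{GR}. Then $|W_{jk}^*|\le\sqrt L$, and $\E W_{jk}g(W_{jk})=S_{jk}\E g'(W^*_{jk})$ for Lipschitz $g$. Write $\partial$ for the derivative in the direction $\bV^{jk}$. A tilde denotes evaluation at $\bW+y\bV^{jk}$ with $y=W^*_{jk}-W_{jk}$, so that $|y|\le2\sqrt L$. Define
$$
J_{jk}=\big(\partial(R_{jk}\chi_j)\big)^{\sim},\qquad b_j=\sum_kS_{jk}(J_{jk}+\chi_jR_{jj}R_{kk}).
$$
The zero-bias identity gives
\begin{equation}\label{ibp}
\E(\chi_jD_j-b_j)f(U_i)=\sum_kS_{jk}\,\E\Big[J_{jk}\big(f(\widetilde U_i)-f(U_i)\big)+\widetilde R_{jk}\widetilde\chi_j\big(\partial f(U_i)\big)^{\sim}\Big].
\end{equation}
Taking $f=1$ shows that $\E\chi_jD_j=\E b_j$.

{\it Step 1: perturbation of one entry.}
Let $k\ne j$ and $\mathfrak d=(1+yR_{jk})^2-y^2R_{jj}R_{kk}$. The resolvent identity gives
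\begin{equation}\label{rank2}
\mathfrak d\,\widetilde R_{jl}=(1+yR_{jk})R_{jl}-yR_{jj}R_{kl},\qquad
\mathfrak d\,\widetilde R_{kl}=(1+yR_{jk})R_{kl}-yR_{kk}R_{jl}.
\end{equation}
In particular $\widetilde R_{jj}=R_{jj}/\mathfrak d$ and $\widetilde R_{kk}=R_{kk}/\mathfrak d$. If $|R_{jj}|\le4$, then \eqref{ward} shows that, for $\eps\le c$,
\begin{equation}\label{small}
\sqrt L\,r_{jk}\le C\sqrt\theta\le C\eps,\qquad |\mathfrak d-1|\le C\sqrt L\,r_{jk}\le\tfrac14,\qquad |\widetilde R_{jk}|\le Cr_{jk}.
\end{equation}
By the same argument with the two matrices interchanged, $|\widetilde R_{jj}|\le3$ implies $|R_{jj}|\le4$. So the summands in $b_j$ and in \eqref{ibp} vanish unless $|R_{jj}|\le4$, and we assume this from now on.

We have $\partial R_{jk}=-R_{jj}R_{kk}-R_{jk}^2$ and $\partial R_{jj}=-2R_{jj}R_{jk}$. Hence
$$
J_{jk}=-\widetilde\chi_j\mathfrak d^{-2}R_{jj}R_{kk}+O(r_{jk}^2).
$$
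Since $|\widetilde\chi_j-\chi_j|\le C|\mathfrak d-1|$, this yields
\begin{equation}\label{Jbounds}
|J_{jk}+\chi_jR_{jj}R_{kk}|\le Cr_{jk}^2,\qquad \sqrt L\,|J_{jk}|+|\widetilde R_{jk}|\le Cr_{jk}.
\end{equation}
For $k=j$ we have $\widetilde R_{jl}=R_{jl}/(1+yR_{jj})$ and $|J_{jj}|\le C|R_{jj}|^2$. The reduction to $|R_{jj}|\le4$ and the bounds \eqref{Jbounds} therefore hold in this case too. Part (a) now follows from \eqref{omega}.

{\it Step 2: proof of {\rm(b)}.}
If $M_j\le\frac12$, then $|\widetilde\Lambda_j|<1$, so the cutoff equals $1$ near both matrices. For $k\ne j$,
$$
J_{jk}+R_{jj}R_{kk}+R_{jk}^2=(1-\mathfrak d^{-2})R_{jj}R_{kk}-(\widetilde R_{jk}^2-R_{jk}^2),
$$
and $\widetilde R_{jk}-R_{jk}=-y(R_{jj}\widetilde R_{kk}+R_{jk}\widetilde R_{jk})$. By \eqref{small}, the right hand side is at most $C\sqrt L\,r_{jk}|R_{kk}|+C\eps r_{jk}^2$ in modulus. We sum with the weights $S_{jk}$, using the Cauchy--Schwarz inequality and \eqref{omega}. The term $k=j$ contributes at most $CL\le C\sqrt L\,\eps\rho$. This proves (b).

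{\it Step 3: proof of {\rm(c)}.}
Fix $i$. Let $\mathbf B=\operatorname{diag}(S_{i1},\dots,S_{in})$ and $\mathbf Q=\bR\mathbf B\bR$. Along the segment from $\bW$ to $\bW+y\bV^{jk}$, the resolvent changes by a matrix of rank at most $2$ and norm at most $2/v$. So $U_i=\Tr\mathbf B\bR-s$ changes by at most $4\theta$.

Next, $|\partial U_i|\le2|Q_{jk}|$. By \eqref{rank2} and \eqref{small}, at every point of the segment this derivative is at most
$$
C\big(|Q_{jk}|+\sqrt L\,|Q_{kk}|+\sqrt L\,|R_{kk}||Q_{jj}|\big),
$$
where $\mathbf Q$ and $\bR$ are evaluated at $\bW$. The same bound holds for $k=j$. By \eqref{Jbounds}, the bracket in \eqref{ibp} is at most $C\ell_ir_{jk}$ times this expression.

Put $q_j^2=\sum_k(|Q_{jk}|^2+S_{jk}|Q_{kk}|^2)$. By the Cauchy--Schwarz inequality in $k$ and \eqref{omega}, the right hand side of \eqref{ibp} is at most
$$
C\,\E\ell_i\sqrt L\,q_j\,\omega_j^{1/2}\Big(1+\sum_kS_{jk}|R_{kk}|^2\Big)^{1/2}
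\le C\sqrt L\,\eps\rho\,\E\ell_iq_j\Omega_j^{1/2},
$$
where $\Omega=(\bI+\bS)(1+M)^3$. Furthermore, by \eqref{ward},
$$
\sum_jq_j^2\le2\|\mathbf Q\|_{HS}^2\le\frac2{v^2}\sum_lS_{il}^2\frac{\im R_{ll}}v\le\frac{CL\rho}{v^3}(1+M_i).
$$
By Lemma \ref{stab}, $|\Theta_{ij}|^2=CL\rho^{-2}P_{ij}$ for a symmetric substochastic matrix $\mathbf P$. Multiply \eqref{ibp} by $\Theta_{ij}$, apply the Cauchy--Schwarz inequality in $j$, and average over $i$. We obtain
$$
|\av{f(U)\Theta(\chi D-b)}|\le C\eps\,\theta^{3/2}\rho^{1/2}\,\av{\ell\,(1+M)^{1/2}(\mathbf P\Omega)^{1/2}} .
$$
Here $\eps\theta^{3/2}\rho^{1/2}=\eps^4\rho^2$. Finally, $(1+M)^3\le8+N$, so
$$
(1+M)^{1/2}(\mathbf P\Omega)^{1/2}\le C+N+\mathbf P(\bI+\bS)N .
$$
Since $\mathbf P$ and $\bS$ are contractions on $\ell^2$, this proves (c).\qed

\end{document}
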